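\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Tur\'an number of sparse spanning hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $ex(n,H)$ be the largest size of a $k$-uniform hypergraph on $n$ vertices with no copy of $H$. For every $k$-uniform hypergraph $H$ of order $n$ with bounded maximum degree and no isolated vertices, we express $ex(n,H)$, up to an error of $o(n^{k-1})$, through a finite family formed from the links of $H$. This is a corrected form of a conjecture of Glebov, Person and Weps. For large classes of hypergraphs, including ones with polynomially growing degrees, we obtain the exact value. Alon and Yuster asked whether an extremal hypergraph must contain a clique on all but a bounded number of its vertices. We show that the answer is negative for every $k\ge3$. For every $k\ge4$ we show further that the exact value of $ex(n,H)$ is not determined by local obstructions of any bounded size and radius.
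\end{abstract}

\section{Introduction}

By a theorem of Ore \cite{Ore}, every graph with $n$ vertices and more than $\binom{n-1}{2}+1$ edges is Hamiltonian. We study the corresponding problem for an arbitrary sparse spanning hypergraph. For a $k$-uniform hypergraph (a {\em $k$-graph}) $H$, let $ex(n,H)$ be the largest number of edges in a $k$-graph of order $n$ with no copy of $H$. The $k$-graphs attaining this number are {\em extremal}. We use the same notation for a family of forbidden hypergraphs.

Two vertices of $H$ are {\em adjacent} if some edge contains both. Let $\Gamma(v)$ be the set of vertices adjacent to $v$, and put $\Gamma[v]=\Gamma(v)\cup\{v\}$. The {\em link} $H(v)$ is the $(k-1)$-graph on $\Gamma(v)$ whose edges are the sets $e\setminus\{v\}$ with $v\in e\in H$. Suppose that $H$ has $n$ vertices, none of them isolated, and let $\cL$ be the family of its links. A clique of order $n-1$, together with a vertex whose link contains no member of $\cL$, has no copy of $H$. Glebov, Person and Weps \cite{GPW} conjectured that this construction is optimal when the degrees are bounded and $n$ is large, that is,
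\begin{equation}\label{e:gpw}
ex(n,H)=\binom{n-1}{k}+ex(n-1,\cL).
\end{equation}
They proved this for Hamilton $\ell$-cycles, following work of Katona and Kierstead \cite{KK} and Tuza \cite{Tuza}.

Alon and Yuster \cite{AY} proved (\ref{e:gpw}) for all graphs of maximum degree at most $\sqrt n/200$. They also disproved it for $3$-graphs, by an example in which it is cheaper to restrict the links of two vertices than the link of one. In all their examples the obstruction is local, meaning that a bounded set of vertices cannot take the place of any set of vertices of $H$. They raised the problem of deciding whether local obstructions always determine $ex(n,H)$. As a precise version, they asked whether every extremal $k$-graph contains a clique of order $n-f$, with $f$ bounded in terms of the maximum degree of $H$.

We show that local obstructions always give the correct second order term, and that they do not always give the exact value. To state the first result we need to consider several links at once. If $w_1,\ldots,w_t$ are distinct, pairwise non-adjacent vertices of $H$, call $(H(w_1),\ldots,H(w_t))$ a {\em joint link}. Its members may share vertices. Let $\cL_t$ be the family of all these $t$-tuples. A tuple $(L_1,\ldots,L_t)$ of $(k-1)$-graphs on a common vertex set {\em contains} the joint link if a single injection, defined on $\bigcup_i\Gamma(w_i)$, maps $H(w_i)$ into $L_i$ for every $i$. Let $ex(s,\cL_t)$ be the maximum total number of edges in a $t$-tuple on $s$ vertices that contains no member of $\cL_t$. Adding to a clique $t$ pairwise non-adjacent vertices with links $L_1,\ldots,L_t$ shows that
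\begin{equation}\label{e:lower}
ex(n,H)\ge\binom{n-t}{k}+ex(n-t,\cL_t).
\end{equation}

\begin{theorem}\label{t:main}
For all $k\ge2$ and $\Delta\ge1$ there is an $f=f(k,\Delta)$ such that every $k$-graph $H$ of order $n$ with no isolated vertices and maximum degree at most $\Delta$ satisfies
$$
ex(n,H)=\binom{n-f}{k}+ex(n-f,\cL_f)+o(n^{k-1}),
$$
uniformly in $H$. Moreover, if a $k$-graph of order $n$ has no copy of $H$ and has $ex(n,H)-o(n^{k-1})$ edges, then some $n-f$ of its vertices span all but $o(n^{k-1})$ of their $k$-subsets.
\end{theorem}

The proof gives $f=O_k(\Delta)$. For $k=3$ the answer is explicit whenever the links of small chromatic number do not overlap.

\begin{corollary}\label{c:three}
Let $H$ be as in Theorem \ref{t:main}, with $k=3$. Suppose that its vertices can be listed as $w_1,\ldots,w_n$ so that the chromatic numbers $\chi_i=\chi(H(w_i))$ are non-decreasing and $\Gamma[w_1],\ldots,\Gamma[w_f]$ are pairwise disjoint. Then
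$$
ex(n,H)=\binom n3-\Big(\min_{1\le t\le f}\frac{t}{\chi_t-1}+o(1)\Big)\binom n2 .
$$
\end{corollary}

In the example of \cite{AY} we have $\chi_1=2$ and $\chi_t=4$ for $t\ge2$. The minimum is $2/3$, so the lower bound given there is correct up to $o(n^2)$.

We next give two exact results. A hypergraph is {\em conformal} if every set of pairwise adjacent vertices is contained in an edge. We say that a link {\em occurs $q$ times} if at least $q$ vertices have links isomorphic to it.

\begin{theorem}\label{t:conformal}
For every $k\ge2$ there is a constant $C$ with the following property. Let $H$ be a conformal $k$-graph with no isolated vertices, maximum degree $\Delta$ and order $n\ge C\Delta^4$. Suppose that either
\begin{enumerate}
\item[(a)] every link of $H$ occurs $C\Delta^4$ times, or
\item[(b)] every link $F$ of $H$ satisfies $ex(n-1,F)\le\frac13\binom{n-1}{k-1}$.
\end{enumerate}
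Then (\ref{e:gpw}) holds, and every extremal $k$-graph contains a clique of order $n-1$.
\end{theorem}

Long $\ell$-cycles are conformal and satisfy (a), so this includes the formula of \cite{GPW}. It applies equally to every vertex-transitive conformal $k$-graph of degree at most $(n/C)^{1/4}$. Linear $k$-graphs with no triangles are conformal too, and their links are matchings. If such a $k$-graph has minimum degree $\delta>0$ and maximum degree $o(n^{1/4})$, then case (b) and the known Tur\'an number of a matching \cite{Frankl} give $ex(n,H)=\binom nk-\binom{n-\delta}{k-1}$.

The second exact result does not require conformality. Let $t_p(n)$ be the number of edges of the $p$-partite Tur\'an graph of order $n$. A graph is {\em edge-critical} if deleting some edge lowers its chromatic number.

\begin{theorem}\label{t:critical}
For every $\Delta$ there is a $q$ such that the following holds for large $n$. Let $H$ be a $3$-graph of order $n$ and maximum degree at most $\Delta$, all of whose links have chromatic number at least $p+1\ge3$. If some edge-critical link of chromatic number $p+1$ occurs $q$ times, then $ex(n,H)=\binom{n-1}{3}+t_p(n-1)$.
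\end{theorem}

For instance, the extremal number of a factor of complete $3$-graphs of order $s\ge4$ is $\binom{n-1}{3}+t_{s-2}(n-1)$.

In general, the error term in Theorem \ref{t:main} cannot be removed. The question of Alon and Yuster has a positive answer for graphs \cite{AY}, and our next result shows that it has a negative answer in every other uniformity.

\begin{theorem}\label{t:clique}
For every $k\ge3$ there are $\Delta$ and $c>0$ such that, for all large $n$, there is a $k$-graph $H$ of order $n$, with no isolated vertices and maximum degree at most $\Delta$, for which no extremal $k$-graph contains a clique on more than $(1-c)n$ vertices.
\end{theorem}

The obstruction behind Theorem \ref{t:clique} is still caused by a single vertex, so one may hope that a more generous notion of locality gives the exact value. Let $T$ be a $k$-graph of order $n$. Call a set $X$ of at most $t$ of its vertices a {\em $t$-local obstruction} to $H$ if there is no $W\subseteq V(H)$ such that the subhypergraph induced on the vertices within distance $t$ of $W$ embeds in $T$ with $W$ mapped onto $X$. For $k\ge4$ this notion does not suffice, even when $t$ is a small power of $n$.

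\begin{theorem}\label{t:global}
For every $k\ge4$ there are $\Delta$ and $c>0$ such that, for all large $n$, there is a $k$-graph $H$ of order $n$, with no isolated vertices and maximum degree at most $\Delta$, with the following property. Every $k$-graph of order $n$ that has a $t$-local obstruction to $H$ for some $t\le n^{1/7}$ has at most
$$
ex(n,H)-cn^{k-1-2/(k-2)}
$$
edges.
\end{theorem}

We prove Theorem \ref{t:main} and its corollary in Section 2, the two exact results in Section 3, and the last two theorems in Section 4. Section 5 discusses further consequences and the questions that remain.

\section{Proof of the main result}

Throughout, $r=k-1$ and $N=n-1$, and a hypergraph is identified with its set of edges. We denote by $T$ a $k$-graph of order $n$ in which we look for $H$, and by $G$ its complement. Let $d_G(S)$ be the number of edges of $G$ containing the set $S$. For $H$ of maximum degree at most $\Delta$, put
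$$
K=k!\,4^k,\qquad \eps=\frac1{16kK\Delta},\qquad f=\frac{2k}{\eps},\qquad q=f(k\Delta)^2 .
$$
Asymptotic notation refers to $n\to\infty$ with $k$ and $\Delta$ fixed.

A set $S$ with $1\le|S|\le k$ is {\em heavy} if $d_G(S)\ge\eps n^{k-|S|}$. Thus the heavy $k$-sets are the edges of $G$. A set is {\em clean} if it has no heavy subset. By double counting, the number of heavy $j$-sets is at most
\begin{equation}\label{e:heavy}
\binom kj\frac{|G|}{\eps n^{k-j}} .
\end{equation}
In particular, if $|G|\le2n^r$ then there are at most $f$ heavy vertices, and $O(n^{j-1})$ heavy $j$-sets.

As in \cite{AY}, we first assign roles to the vertices of large degree in $G$ and embed the corresponding neighborhoods. We complete the embedding using the following consequence of the lopsided local lemma \cite{ESp} and a theorem of Lu and Sz\'ekely \cite{LS}, who also applied their theorem to hypergraph packing. Let $\sigma$ be a uniformly random bijection between two finite sets. A {\em canonical event} says that $\sigma$ extends a given partial injection, and it {\em involves} the elements of the domain and range of that injection. Suppose that for each event in a family of canonical events, the events that involve an element in common with it, including itself, have probabilities summing to at most $1/4$. Then with positive probability none of the events occurs.

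\begin{lemma}\label{l:extend}
Let $n\ge4k$, let $U\subseteq V(H)$ have at most $\eps n$ vertices, and let $\phi:U\to V(T)$ be an injection. Suppose that $\phi(U)$ contains all heavy vertices, and that there is no edge $e$ of $H$ for which $\phi(e\cap U)$ is heavy. Then $\phi$ extends to an embedding of $H$ in $T$.
\end{lemma}

\begin{proof}
Edges inside $U$ are mapped to edges of $T$. Let $\sigma$ be a random bijection from $V(H)\setminus U$ to $V(T)\setminus\phi(U)$. For every edge $e\not\subseteq U$ and every injection $\tau:e\setminus U\to V(T)\setminus\phi(U)$ with $\phi(e\cap U)\cup\tau(e\setminus U)\in G$, declare the event that $\sigma$ extends $\tau$ to be bad. If $j=|e\setminus U|$, this event has probability at most $(4/n)^j$.

For a given $e$ there are at most $\eps n^j$ possibilities for the set $\tau(e\setminus U)$. For $j<k$ this holds because $\phi(e\cap U)$ is not heavy, and for $j=k$ because no vertex outside $\phi(U)$ is heavy. So the bad events arising from $e$ have total probability at most $K\eps$, and those involving a given vertex of $H$ have total probability at most $K\eps\Delta$.

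Now fix $y\in V(T)\setminus\phi(U)$ and consider the bad events involving $y$. Those arising from edges disjoint from $U$ contribute at most
$$
\Delta n\cdot k!\,\eps n^{k-1}\cdot(4/n)^k=K\eps\Delta .
$$
At most $\eps\Delta n$ edges meet $U$. The events arising from one such edge $e$ are disjoint, and if they involve $y$ they imply $y\in\sigma(e\setminus U)$, which has probability at most $2k/n$. These edges therefore contribute at most $2k\eps\Delta\le K\eps\Delta$.

A bad event involves at most $k$ vertices on each side, and $3kK\eps\Delta<1/4$. Hence some $\sigma$ avoids all bad events, and $\phi\cup\sigma$ is an embedding.
\end{proof}

\begin{lemma}\label{l:joint}
Let $n$ be large and suppose that $T$ has no copy of $H$. Let $X=\{x_1,\ldots,x_t\}$, with $t\le f$, contain all heavy vertices, and let $Z$ be a clean set disjoint from $X$. Then the restriction of $(T(x_1),\ldots,T(x_t))$ to $Z$ contains no member of $\cL_t$.
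\end{lemma}

\begin{proof}
Suppose that it contains the joint link of $w_1,\ldots,w_t$. Extend the corresponding injection to $U=\bigcup_i\Gamma[w_i]$ by sending $w_i$ to $x_i$. An edge containing some $w_i$ lies in $U$ and is mapped to an edge of $T$. For any other edge $e$, the set $e\cap U$ is mapped into $Z$. As $|U|\le fk\Delta\le\eps n$, Lemma \ref{l:extend} gives a copy of $H$.
\end{proof}

\noindent
{\bf Completing the proof of Theorem \ref{t:main}:}\,
The lower bound is (\ref{e:lower}). By the usual averaging over subsets \cite{KNS}, the ratio $ex(s,\cL_f)/\binom sr$ is non-increasing in $s$. Denote its limit by $\rho$. Given $\eta>0$, fix $s$ for which the ratio is at most $\rho+\eta$. Up to isomorphism of its members there are only finitely many possibilities for $\cL_f$, so $s$ can be chosen depending only on $k$, $\Delta$ and $\eta$.

Let $T$ have no copy of $H$ and satisfy $|G|\le2n^r$. Since $ex(n,H)\ge\binom Nk$, this covers all $k$-graphs that we need to consider. Choose a set $X=\{x_1,\ldots,x_f\}$ containing the heavy vertices, and let $L_i$ be the restriction of $T(x_i)$ to $V(T)\setminus X$. Let $Z$ be a uniformly random $s$-subset of $V(T)\setminus X$. By (\ref{e:heavy}), it is clean with probability $1-O_s(1/n)$. When it is clean, Lemma \ref{l:joint} shows that the $L_i$ have at most $(\rho+\eta)\binom sr$ edges in $Z$ altogether. Taking expectations gives, for large $n$,
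$$
\sum_{i=1}^f|L_i|\le(\rho+2\eta)\binom{n-f}{r}\le ex(n-f,\cL_f)+2\eta n^r .
$$
Only $O(n^{k-2})$ edges contain two vertices of $X$. Therefore
$$
|T|\le|T-X|+ex(n-f,\cL_f)+3\eta n^r .
$$
As $|T-X|\le\binom{n-f}{k}$ and $\eta$ is arbitrary, this proves the upper bound. Comparing the same inequality with (\ref{e:lower}) proves the last assertion of the theorem.
\qed
\bigskip

\noindent
{\it Proof of Corollary \ref{c:three}.}\,
Let $b$ be the minimum in the statement. By Theorem \ref{t:main}, it suffices to show that $ex(s,\cL_f)=(f-b+o(1))\binom s2$ as $s\to\infty$. Let $t$ attain the minimum. Take $L_1,\ldots,L_t$ to be Tur\'an graphs with $\chi_t-1$ parts, and the other $L_i$ to be complete. Fewer than $t$ vertices of $H$ have a $(\chi_t-1)$-colorable link, so this tuple contains no joint link. This gives the lower bound.

Conversely, suppose that $L_1,\ldots,L_f$ miss at most $(b-\eta)\binom s2$ edges in total, for some fixed $\eta>0$. Since $\cL_f$ is closed under permuting coordinates, we may assume that $|L_1|\le\cdots\le|L_f|$. Then each $L_t$ misses at most $(1/(\chi_t-1)-\eta/f)\binom s2$ edges. For large $s$, the Erd\H{o}s--Stone theorem \cite{ESt} allows us to choose vertex-disjoint copies of $H(w_t)$ in $L_t$ for $t=1,\ldots,f$, one after another. They form the joint link of $w_1,\ldots,w_f$.
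\qed
\bigskip

For the remaining results we need to know when a single vertex accounts for almost all missing edges. For a finite family $\cF$ of $r$-graphs, let $\pi(\cF)=\lim_s ex(s,\cF)/\binom sr$ be its Tur\'an density. The supersaturation theorem of Erd\H{o}s and Simonovits \cite{ESi} states that, for fixed $\eta>0$, an $r$-graph of large order $s$ and density at least $\pi(\cF)+\eta$ contains $\Omega(s^{|V(F)|})$ copies of some $F\in\cF$.

\begin{lemma}\label{l:one}
Let $\cF$ be a nonempty family of links of $H$, each occurring $q$ times. Suppose that $T$ has no copy of $H$ and $|G|\le(1-\pi(\cF)+o(1))\binom nr$. Then some vertex $x$ has $d_G(x)\ge(1-\pi(\cF)-o(1))\binom nr$, and no other vertex is heavy.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_t$ be the heavy vertices. We have $t\le f$, and Lemma \ref{l:extend} with $U=\emptyset$ gives $t\ge1$. Fix $\eta>0$ and suppose that all degrees in $G$ are at most $(1-\pi(\cF)-\eta)\binom nr$. Then each $T(x_i)$ contains $\Omega(n^{|V(F_i)|})$ copies of some $F_i\in\cF$. With $v=\sum_i|V(F_i)|$, there are $\Omega(n^v)$ ways to choose one copy for each $i$. By (\ref{e:heavy}), only $O(n^{v-1})$ of these choices repeat a vertex or have a heavy set in their union. So we may choose disjoint copies whose union is clean.

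At most $(k\Delta)^2$ vertices of $H$ lie within distance $2$ of a given vertex. By the definition of $q$, we can therefore choose vertices $w_i$ with $H(w_i)\cong F_i$ and with the sets $\Gamma[w_i]$ pairwise disjoint. This contradicts Lemma \ref{l:joint}, and so $x$ exists. Every other vertex has degree at most $|G|-d_G(x)+n^{k-2}=o(n^r)$.
\end{proof}

\section{Exact results}

In both proofs below we compare two effects of the missing edges that avoid the exceptional vertex. They reduce the size of $T$, but they may allow the link of that vertex to be larger. Under our hypotheses the loss exceeds the gain.
\bigskip

\noindent
{\it Proof of Theorem \ref{t:conformal}.}\,
Here $\Delta$ may grow with $n$. All the estimates hold for $n\ge C\Delta^4$ when $C=C(k)$ is large enough. Put $m=\binom Nr-ex(N,\cL)$, and let $T$ have no copy of $H$ and satisfy $|G|\le m$. By Lemma \ref{l:extend} with $U=\emptyset$ there is a heavy vertex, so $m\ge\eps n^r$. List the heavy vertices as $x_1,\ldots,x_h$ in non-increasing order of their degrees in $G$. By (\ref{e:heavy}),
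$$
h\le\frac{km}{\eps n^r}\le\frac k\eps .
$$
Let $G'$ consist of the edges of $G$ avoiding $x_1$. We must show that $|G|=m$ and $G'=\emptyset$. Suppose not. We embed the links of suitable vertices $w_1,\ldots,w_h$ in $T(x_1),\ldots,T(x_h)$, using clean edges only.

Consider $x_1$ first. A heavy $j$-set that avoids $x_1$, where $j\le r$, lies in at least $\eps n^{k-j}-n^{k-j-1}\ge\eps n^{k-j}/2$ edges of $G'$, and in at most $n^{r-j}$ sets of size $r$. Double counting shows that the number of $r$-sets that avoid $x_1$ and are not clean is at most $2^{k+1}|G'|/(\eps n)\le|G'|/2$. Hence the number of clean edges of $T(x_1)$ is at least
$$
\binom Nr-d_G(x_1)-\frac{|G'|}2=\binom Nr-|G|+\frac{|G'|}2>ex(N,\cL).
$$
They contain a copy of $H(w_1)$ for some vertex $w_1$.

Now let $i\ge2$ and suppose that $w_1,\ldots,w_{i-1}$ have been handled. We have $2d_G(x_i)\le d_G(x_1)+d_G(x_i)\le m+n^{r-1}$, and $n^{r-1}\le m/(\eps n)$. By (\ref{e:heavy}), at most $2^km/(\eps n)$ sets of size $r$ are not clean. At most $hk\Delta n^{r-1}\le k^2\Delta m/(\eps n)$ sets of size $r$ meet the copies already chosen. So the clean edges of $T(x_i)$ that avoid these copies form an $r$-graph $L_i$ with
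$$
|L_i|\ge\binom Nr-\frac m2-\frac{(1+2^k+k^2\Delta)m}{\eps n}>\binom Nr-\frac{2m}3 .
$$
Let $Y$ be the set of vertices of $H$ within distance $3$ of $\{w_1,\ldots,w_{i-1}\}$. Then $|Y|\le h(k\Delta)^3<C\Delta^4$. In case (a), every link occurs at a vertex outside $Y$, and $|L_i|>ex(N,\cL)$. In case (b), there is a vertex outside $Y$, and $|L_i|>\frac13\binom Nr$. In either case $L_i$ contains a copy of $H(w_i)$ for some $w_i\notin Y$.

Links have no isolated vertices, so the chosen copies are disjoint and contain no heavy vertex. Together with $w_i\mapsto x_i$, they define an injection $\phi$ on $U=\bigcup_i\Gamma[w_i]$, and $|U|\le hk\Delta\le\eps n$. Let $e$ be an edge of $H$ meeting $U$. The $w_i$ are at pairwise distance at least $4$, so $e$ meets exactly one set $\Gamma[w_i]$. If $w_i\in e$ then $\phi(e)\in T$. Otherwise the vertices of $(e\cap U)\cup\{w_i\}$ are pairwise adjacent, and by conformality $e\cap U$ lies in an edge of $H(w_i)$. Thus $\phi(e\cap U)$ is a subset of a clean set. Lemma \ref{l:extend} now gives a copy of $H$, a contradiction.
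\qed
\bigskip

\noindent
{\it Proof of Theorem \ref{t:critical}.}\,
The lower bound follows from (\ref{e:lower}) with $t=1$. Let $F$ be the edge-critical link, let $v=|V(F)|$, and let $T$ be extremal. Since $\pi(\{F\})=1-1/p$, Lemma \ref{l:one} applies with $\cF=\{F\}$. Let $x$ be the vertex it provides, let $G'$ consist of the edges of $G$ avoiding $x$, and write $|T(x)|=t_p(N)+g$. Then $|T|=\binom N3+t_p(N)+g-|G'|$, and so $|G'|\le g=o(n^2)$. It suffices to show that $g=0$.

By Lemma \ref{l:joint}, the vertex set of every copy of $F$ in $T(x)$ contains a heavy pair or a heavy triple. There are $O(|G'|/n)$ heavy pairs and $|G'|$ heavy triples avoiding $x$. Hence $T(x)$ has $O(gn^{v-3})$ copies of $F$.

On the other hand, Mubayi \cite{Mu} proved that there is a $\gamma=\gamma(F)>0$ such that, for large $N$ and $1\le j<\gamma N$, every graph with $N$ vertices and $t_p(N)+j$ edges has $\Omega(jN^{v-2})$ copies of $F$. If $g\ge1$, this gives $\Omega(\min\{g,n\}n^{v-2})$ copies in $T(x)$. The two bounds are incompatible, as $g=o(n^2)$.
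\qed

\section{Counter-examples to exact locality}

Both examples are obtained in the same way. Let $R$ be a $k$-graph with a distinguished vertex, its {\em root}. Form $R^+$ by adding, for each non-root vertex $u$, a clique on $u$ and $2k-1$ new vertices. We say that $H$ is {\em built from} $R_1,\ldots,R_q$ if it is the disjoint union of $R_1^+,\ldots,R_q^+$ and of cliques of order $2k$ or $2k+1$. If each $R_i$ has $o(n)$ vertices, such an $H$ of order $n$ exists for all large $n$. In our examples the degrees in $H$ are bounded by some $\Delta=\Delta(k)$, and $q$ is the corresponding constant from Section 2.

\begin{lemma}\label{l:built}
Let $H$ be built from $R_1,\ldots,R_q$, each of order $o(n)$. Suppose that all the roots have the same nonempty link, and that its Tur\'an density is zero. Then the following hold for large $n$.
\begin{enumerate}
\item If some vertex of $T$ lies in no clique of order $2k$ and is not the root of a copy of any $R_i$, then $T$ has no copy of $H$.
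\item If $T$ is extremal for $H$, then some vertex of $T$ is not the root of a copy of any $R_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because every vertex of $H$ is a root or lies in a clique of order $2k$. For the second, we have $|G|\le\binom Nr$, so Lemma \ref{l:one} gives a vertex $x$ such that no other vertex is heavy. Suppose that $x$ is the root of a copy of $R_i$. An edge of $H$ that meets $V(R_i)$ either belongs to $R_i$ or meets $V(R_i)$ in a single non-root vertex. Hence Lemma \ref{l:extend}, with $U=V(R_i)$, extends this copy to a copy of $H$, a contradiction.
\end{proof}

\noindent
{\it Proof of Theorem \ref{t:clique}.}\,
Let $R$ have a root $v$, two vertices $y,z$, and a further set $D$ of $k-2$ vertices. Its three edges are $D\cup\{v,y\}$, $D\cup\{v,z\}$ and $D\cup\{y,z\}$. Let $H$ be built from $q$ copies of $R$. An $r$-graph of order $n$ with no copy of the link of $v$ covers each $(r-1)$-set at most once, so it has $O(n^{r-1})$ edges. Thus Lemma \ref{l:built} applies.

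For a vertex $x$ of $T$, write $L=T(x)$ and let $G'$ consist of the edges of $G$ avoiding $x$. Then $|T|=\binom Nk+|L|-|G'|$. The vertex $x$ is not the root of a copy of $R$ precisely when
\begin{equation}\label{e:cherry}
e\cup e'\in G'\quad\text{for all }e,e'\in L\text{ with }|e\cap e'|=k-2 .
\end{equation}
In that case $x$ also lies in no clique of order $2k$.

By R\"odl's theorem \cite{Ro}, there is a family $\cB$ of $(1-o(1))\binom N{k-2}/\binom k2$ subsets of size $k$ of an $N$-set, no two of which share $k-2$ elements. Take $G'=\cB$, and let $L$ consist of all $r$-subsets of members of $\cB$. Then (\ref{e:cherry}) holds and $|L|-|G'|=(k-1)|\cB|$. By the first part of Lemma \ref{l:built},
\begin{equation}\label{e:design}
ex(n,H)\ge\binom Nk+\Big(\frac2k-o(1)\Big)\binom N{k-2}.
\end{equation}

Now let $T$ be extremal. By the second part of the lemma, some vertex $x$ satisfies (\ref{e:cherry}). Let $Z$ be the vertex set of a clique in $T-x$, with $|Z|=N-b$. No two edges of $L$ inside $Z$ share $k-2$ vertices, so there are at most $\binom N{k-2}/(k-1)$ such edges. Every other edge of $L$ contains a $(k-2)$-set $S\not\subseteq Z$. By (\ref{e:cherry}), each such $S$ lies in at least $\binom{d_L(S)}2$ edges of $G'$, while an edge of $G'$ has only $\binom k2$ subsets of size $k-2$. Therefore
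$$
|L|-|G'|\le\frac1{k-1}\binom N{k-2}+\sum_{S\not\subseteq Z}\left(d_L(S)-\frac{d_L(S)(d_L(S)-1)}{k(k-1)}\right).
$$
The sum has at most $b\binom{N-1}{k-3}$ terms, each at most $k^2$. Since $2/k>1/(k-1)$ for $k\ge3$, comparison with (\ref{e:design}) gives $b=\Omega(n)$. Adding $x$ enlarges a clique by only one vertex, and the theorem follows.
\qed
\bigskip

\noindent
{\it Remark.}\, For $k=3$, condition (\ref{e:cherry}) gives
$$
|L|-|G'|\le\sum_u\left(\frac{d_L(u)}2-\frac13\binom{d_L(u)}2\right)=\sum_u\frac{d_L(u)(4-d_L(u))}6\le\frac{2N}3 .
$$
So for large $n\equiv1\pmod3$ we have exactly $ex(n,H)=\binom{n-1}3+2(n-1)/3$. This is attained when the link of $x$ is a triangle factor and the corresponding triples are deleted.
\bigskip

In the second example the exceptional vertex forces a long tight path into a set that is too small to hold it. Shortening the path removes this obstruction, but the change cannot be seen locally.
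\bigskip

\noindent
{\it Proof of Theorem \ref{t:global}.}\,
A {\em transversal} of disjoint sets is a set consisting of one element from each. Define $R(\ell)$ as follows. Start with a root $v$, disjoint $r$-sets $D_1,\ldots,D_r$, and the edges $\{v\}\cup D_i$. For each transversal $\{u_1,\ldots,u_r\}$, where $u_i\in D_i$, add $\ell$ new vertices $y_1,\ldots,y_\ell$ and the tight path whose edges are the sets of $k$ consecutive terms of $u_1,\ldots,u_r,y_1,\ldots,y_\ell$. The degrees are bounded in terms of $k$, and the link of $v$ is a matching, which has Tur\'an density zero.

Put $\ell_0=\lfloor n^{1/3}\rfloor$ and $\ell_1=\lceil n^{1-1/k}\rceil$. Let $H$ be built from $q$ copies of $R(\ell_1)$. Let $H'$ be obtained from $H$ by replacing two copies of $R(\ell_1)^+$ with $R(\ell_0)^+$ and $R(2\ell_1-\ell_0)^+$. Both $H$ and $H'$ have order $n$. The proof has four stages.

\medskip
\noindent{\em Stage 1: a $k$-graph containing $H'$ has no $t$-local obstruction to $H$ for $t\le n^{1/7}$.}
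Fix a copy of $H'$ in $T$. Given a set $X$ of at most $t$ vertices, let $W$ be its preimage in $H'$. It suffices to transform $H'$ into $H$ without changing the ball of radius $t$ around $W$ or the edges meeting it. We do so by lengthening or shortening the paths, one vertex at a time, until all have $\ell_1$ new vertices.

At every step each path has at least $\ell_0$ new vertices. Two of them, $y_i$ and $y_j$, are at distance at least $|i-j|/r$. So only $O(t^2)=o(\ell_0)$ of them are within distance $t+1$ of $W$. On the path to be changed, choose a vertex $y_i$ at distance greater than $t+1$ from $W$ that is not among the first or last $k$ new vertices. Either remove $y_i$ and its attached clique and close the gap in the sequence, or insert after $y_i$ a new vertex with a new attached clique. Every edge created or destroyed consists of added vertices and vertices of $\Gamma[y_i]$, and none of these is in the ball. This proves the assertion.

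\medskip
\noindent{\em Stage 2: a lower bound for $ex(n,H)$.}
For an integer $0\le a\le\ell_1$, partition the vertices into $\{x\}$, $A$ and $B$ with $|A|=a$. Let the link of $x$ in $T$ consist of the $r$-sets meeting both $A$ and $B$. Let a $k$-subset of $A\cup B$ be an edge of $T$ unless exactly $r$ of its vertices are in $A$. The number of missing edges is
$$
\psi(a)=\binom{N-a}r+\binom ar(N-a+1).
$$
Among any $2k-1$ vertices of $A\cup B$, some $r$ lie in the same part, so $x$ is in no clique of order $2k$. Suppose that $x$ is the root of a copy of $R(\ell_1)$. The image of each $D_i$ meets $A$, so one of the paths starts with $r$ vertices of $A$. Each subsequent vertex of this path is then forced to lie in $A$, which is impossible as $a\le\ell_1$. By Lemma \ref{l:built},
\begin{equation}\label{e:psi}
ex(n,H)\ge\binom nk-\psi(a)\qquad\text{for }0\le a\le\ell_1 .
\end{equation}

\medskip
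\noindent{\em Stage 3: an upper bound for $ex(n,H')$.}
Now let $T$ be extremal for $H'$, so that $|G|\le\binom Nr$. By Lemma \ref{l:built}, some vertex $x$ is not the root of a copy of $R(\ell_0)$. Let $G'$ consist of the edges of $G$ avoiding $x$, let $E_1,\ldots,E_\nu$ be a maximum matching in $T(x)$, and put $M=|V(R(\ell_0))|=O(n^{1/3})$.

Starting from $T-x$, as long as some $r$-set lies in at least one and fewer than $M$ edges, delete all edges containing it. Let $P$ be the family of $r$-subsets of $V(T)\setminus\{x\}$ that lie in no remaining edge. Let $Q$ be the family of $k$-subsets of $V(T)\setminus\{x\}$ that contain a member of $P$. At most $M|P|$ edges were deleted, and every member of $Q$ was either deleted or belongs to $G'$. Since $k|Q|\ge(N-r)|P|$, we get
\begin{equation}\label{e:core}
|G'|\ge|Q|-M|P|\ge\Big(1-\frac{kM}{N-r}\Big)|Q| .
\end{equation}

Every $r$-set outside $P$ lies in at least $M$ remaining edges, and all $r$-subsets of these edges are again outside $P$. So a tight path starting with such an $r$-set can be extended greedily by unused vertices, as long as fewer than $M$ vertices have been used. Consequently, for every $r$-set $I\subseteq\{1,\ldots,\nu\}$, some transversal $S_I$ of $(E_i)_{i\in I}$ belongs to $P$. Otherwise we could embed all the paths of $R(\ell_0)$, with the root at $x$.

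We count members of $Q$ of the form $S_I\cup\{y\}$. For each $I$ there are $N-r-r(\nu-r)$ such $k$-sets in which $y$ lies in no $E_j$ with $j\notin I$. They meet exactly those $E_i$ with $i\in I$.

Next fix a $k$-set $J\subseteq\{1,\ldots,\nu\}$, and regard the transversals of $(E_j)_{j\in J}$ as the points of the grid $\prod_{j\in J}E_j$. For each $j\in J$, those containing $S_{J\setminus\{j\}}$ form a line of $r$ points in direction $j$. The incidence graph between these $k$ lines and their points has no cycle, since going around a cycle would change the coordinate belonging to each of its lines exactly once. This forest has $kr$ edges, so the lines cover at least $kr+1-k=r^2$ points. The corresponding members of $Q$ meet exactly those $E_j$ with $j\in J$.

No set has been counted twice. Using $r^2=(r-1)k+1$ and $k\binom\nu k=(\nu-r)\binom\nu r$, we obtain
$$
|Q|\ge\binom\nu r\big(N-r-r(\nu-r)\big)+r^2\binom\nu k=\binom\nu r(N-\nu)+\binom\nu k .
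$$
The right side is at most $\binom\nu r(N-r)$, and so (\ref{e:core}) yields
\begin{equation}\label{e:inside}
|G'|\ge\binom\nu r(N-\nu-kM)+\binom\nu k .
\end{equation}
Since $\nu\le N/3$ and $|G'|\le\binom Nr$, it follows that $\nu=O(n^{1-1/r})$. In particular, $\nu\le\ell_1$ for large $n$.

By a theorem of Frankl \cite{Frankl}, an $r$-graph with matching number $\nu$ on $N\ge(2\nu+1)r-\nu$ vertices has at most $\binom Nr-\binom{N-\nu}r$ edges. Applied to $T(x)$, this gives $d_G(x)\ge\binom{N-\nu}r$. Together with (\ref{e:inside}) we have
\begin{equation}\label{e:total}
|G|\ge\psi(\nu)+\binom\nu k-(kM+1)\binom\nu r .
\end{equation}

\medskip
\noindent{\em Stage 4: comparing the bounds.}
Let $\alpha=(k-3)/(k-2)$. Then $\alpha\ge1/2$, $\alpha(r-1)=r-2$ and $k\alpha=k-1-2/(k-2)$. Put $a=\lfloor\eta n^\alpha\rfloor\le\ell_1$, where $\eta=\eta(k)>0$ is small. As $a^{r-1}n\le\eta^{r-1}n^{r-1}$, there is a $c_1=c_1(k)>0$ with
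$$
\psi(a)\le\binom Nr-a\binom{N-a}{r-1}+a^rn\le\binom Nr-2c_1n^{\alpha+r-1}.
$$
If $\nu\le c_1n^\alpha$, then
$$
|G|\ge\binom{N-\nu}r\ge\binom Nr-\nu n^{r-1}\ge\psi(a)+c_1n^{\alpha+r-1},
$$
and $\alpha+r-1>k\alpha$. If $\nu>c_1n^\alpha$, then $M=o(\nu)$, and (\ref{e:total}) gives $|G|\ge\psi(\nu)+\frac12\binom\nu k$. In both cases (\ref{e:psi}) shows that, for some $c=c(k)>0$,
$$
ex(n,H')=\binom nk-|G|\le ex(n,H)-cn^{k\alpha}.
$$
By Stage 1, a $k$-graph with a $t$-local obstruction to $H$ has at most $ex(n,H')$ edges. This completes the proof.
\qed

\section{Concluding remarks}

Any general formula for $ex(n,H)$ must involve Tur\'an densities of $(k-1)$-graphs. To see this, let $\cF$ be a nonempty finite family of nonempty $(k-1)$-graphs without isolated vertices. For each $F\in\cF$ take $q$ disjoint copies of the $k$-graph obtained by adding one new vertex to all edges of $F$. Build $H$ from these as in Section 4, with the new vertices as roots and with cliques large enough that every link contains a member of $\cF$. Then (\ref{e:lower}) and Lemma \ref{l:one} give
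$$
ex(n,H)=\binom{n-1}k+(\pi(\cF)+o(1))\binom n{k-1}.
$$

The large components in the example for Theorem \ref{t:global} are necessary. If all components of $H$ have at most $b$ vertices and $n$ is large, then the heavy vertices of any extremal $k$-graph form a $\max\{f,b\}$-local obstruction. Otherwise they could be covered by embedding whole components of $H$, and Lemma \ref{l:extend} would apply. If $H$ is a disjoint union of copies of a fixed $k$-graph $F$ without isolated vertices, then Lemma \ref{l:one}, with $\cF=\cL$, shows that there is just one heavy vertex. Thus, for large $n$ divisible by $|V(F)|$, the number of edges that forces every vertex to lie in a copy of $F$ already forces an $F$-factor.

We do not expect the degree bound in Theorem \ref{t:conformal} to be optimal. For graphs, Alon and Yuster \cite{AY} allow degrees of order $\sqrt n$ and need no conformality assumption. It would be interesting to find the correct range for $k\ge3$.

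Finally, Theorem \ref{t:clique} answers the question of \cite{AY} for all $k\ge3$, but our proof of Theorem \ref{t:global} needs $k\ge4$, since for $k=3$ the optimal set $A$ in Stage 2 has bounded size. We have not been able to decide the remaining case.
\bigskip

\noindent
{\it Question.}\, Is there a $t=t(\Delta)$ such that, for every $3$-graph $H$ of large order with no isolated vertices and maximum degree at most $\Delta$, some extremal $3$-graph has a $t$-local obstruction to $H$?

\end{document}
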